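\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{\mathbb{Z}}\def\C{\mathbb{C}}
\def\gg{\mathfrak{g}}\def\hh{\mathfrak{h}}\def\sl{\mathfrak{sl}}
\def\CC{\mathcal{C}}\def\S{\Sigma}\def\p{\partial}\def\ot{\otimes}
\def\ADO{\mathrm{ADO}}\def\ADOgr{\mathrm{ADO}_{\gg,r}}
\def\topgr{\mathrm{top}_{\gg,r}}
\def\tr{\operatorname{tr}}\def\id{\mathrm{id}}
\def\mt{\mathsf{t}}\def\tt{\boldsymbol{t}}\def\Dep{\Delta^+}

\title[Top coefficients of ADO invariants, genus and fibredness]
{Top coefficients of ADO invariants detect neither genus nor fibredness}
\author{Claude}
\date{Autonomous unpublished manuscript}

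\begin{document}

\begin{abstract}
Each simple Lie algebra $\gg$ of type ADE and each integer $r\geq 3$ give an ADO link polynomial. Its degree bounds the Seifert genus from below and its top coefficient obstructs fibredness. We show that these tests can fail for all $\gg$ and all $r$ simultaneously. There are hyperbolic knots for which none of the genus bounds is sharp, and there are non-fibred knots whose top coefficients all equal those of a fibred knot. For links, the error in the genus bound can be arbitrarily large when either the rank of $\gg$ or $r$ is bounded and the other is left free. Moreover, the $\sl_3$ invariants at all roots of unity taken together do not determine the genus of a link.
\end{abstract}

\maketitle

\section{Introduction}

The degree of the Alexander polynomial of a knot is at most twice the genus, and for a fibred knot equality holds and the polynomial is monic. Neither fact is enough to find the genus or to recognize a fibred knot. Both tests become exact if the Alexander polynomial is replaced by knot Floer homology \cite{OS,Ni}, or by the family of all twisted Alexander polynomials \cite{FV1,FV2}.
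\medskip

Quantum topology offers another family. L\'opez Neumann and van der Veen proved that the Akutsu--Deguchi--Ohtsuki (ADO) invariants \cite{ADO} and their higher rank versions $\ADOgr$ bound the genus \cite{LNV1,LNV2}. They went on to prove that the top coefficients are multiplicative under Murasugi sum and are powers of $q$ on fibred links \cite{LNV3}, and they asked how often the genus bound is sharp \cite[\S6.4]{LNV3}. For $\sl_2$ mutation is an obstacle, but already $\ADO_{\sl_3,4}$ gives the correct genus of both the Conway and the Kinoshita--Terasaka knot \cite{Ha,LNV2}. One might therefore hope that, as with twisted Alexander polynomials, every knot is handled by some pair $(\gg,r)$. We prove that this is false, for the genus and for fibredness.

\subsection{Main result for knots}
Throughout, $\gg$ is a simple complex Lie algebra of type ADE, $r\geq 3$ and $q=e^{2\pi i/r}$. Let $p\geq 2$ be the order of $q^2$ (written $r'$ in \cite{LNV3}), let $\rho$ be half the sum of the positive roots, and put
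$$\sigma=(p-1)\rho .$$
For an oriented link $L\subset S^3$ with $s$ components, let $g(L)$ be the least genus of a connected Seifert surface and let $N(L)=2g(L)+s-1$. The genus bound says that every monomial $\tt^{\nu}$ of $\ADOgr(L)$ satisfies
\begin{equation}\label{eq:bound}
\nu\leq N(L)\,\sigma ,
\end{equation}
where $\nu\leq\nu'$ means that $\nu'-\nu$ is a non-negative integer combination of simple roots. The coefficient of $\tt^{N(L)\sigma}$ is denoted $\topgr(L)$. As in \cite{LNV3}, the bound is called \emph{sharp} if $\topgr(L)\neq0$.

\begin{Theorem}\label{thm:knots}
For every $h\geq 3$ there is a hyperbolic knot $K$ of genus $h$ such that
$$\topgr(K)=0\qquad\text{for all $\gg$ and all $r$.}$$
There is also a knot of genus two with this vanishing property.
\end{Theorem}

\subsection{The size of the error}
For links we can say much more. Split links violate sharpness for a trivial reason: the connected surfaces that define $g(L)$ are compressible. To exclude such examples, call a Seifert surface \emph{taut} if it has maximal Euler characteristic among all Seifert surfaces of its boundary, connected or not (closed components are never allowed).

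\begin{Theorem}\label{thm:links}
For every $m\geq 1$ there is a three-component link $L$, bounding a connected taut surface, with the following properties.
\begin{enumerate}
\item If $r\leq m$, then $\ADOgr(L)=0$ for every $\gg$.
\item If $\gg$ has rank at most $m$, then for every $r$ the polynomial $\ADOgr(L)$ satisfies \eqref{eq:bound} with $g(L)$ replaced by $g(L)-m$.
\item $\topgr(L)=0$ for all $\gg$ and all $r$.
\end{enumerate}
\end{Theorem}

So even after rounding up to an integer, the bounds can only give the genus of all such links if the rank and the order of the root of unity are both allowed to grow.

\subsection{Fibred knots}
By \cite[Corollary 1]{LNV3}, each fibred link $L$ has an integer $k$ such that $\topgr(L)=q^{-k(2\rho,2\rho)}$ for all $\gg$ and $r$. The converse fails.

\begin{Theorem}\label{thm:fibred}
There are knots $K$ and $K_0$ of genus two, with $K_0$ fibred and $K$ not fibred, such that
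$$\topgr(K)=\topgr(K_0)=q^{-(2\rho,2\rho)}\qquad\text{for all $\gg$ and all $r$.}$$
\end{Theorem}

\subsection{The $\sl_3$ case}
The results above concern degrees and top coefficients. For $\sl_3$ we show that no other way of reading the polynomials can give the genus either.

\begin{Theorem}\label{thm:sl3}
There are two-component links $L^-$ and $L^+$ such that
$$\ADOgr(L^-)=\ADOgr(L^+)\qquad\text{for $\gg\in\{\sl_2,\sl_3\}$ and all $r$,}$$
while $g(L^-)=1$ and $g(L^+)\geq2$. Their Seifert classes have Thurston norm $2$ and $4$ respectively.
\end{Theorem}

\subsection{Relation to previous works}
For $\sl_2$ the failure of genus detection was known. The ADO invariants of a knot are determined by its colored Jones polynomials \cite{Wi}, these are unchanged by mutation \cite{MT}, and mutation can change the genus. That argument does not extend to $\sl_3$ \cite{Ha}, and mutation plays no role here.

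The closest precedent we know for our mechanism is the observation of Le and Tran \cite{LT} that the Kashaev invariants of even order vanish on the untwisted two-strand cable of any knot. Lemma \ref{lem:projection} computes what this cabling does for every $\gg$ and $r$. We treat torus braids by the method of Rosso and Jones \cite{RJ}. We pass from links to knots by the Murasugi sum theorem of \cite{LNV3}, and we obtain hyperbolicity by a tangle sum argument that goes back to Lickorish \cite{Li} and Soma \cite{So}.

\subsection{Sketch of proof ($\sl_2$ case)}
Let $J$ be a knot of genus one, and write its ADO polynomial $A_J$ in a variable $y$ in which it is symmetric and the genus bound reads $|\text{exponent}|\leq 2(p-1)$.

\begin{enumerate}
\item The invariant of two parallel copies of $J$ is a sum over the $p$ summands of a tensor product. This sum averages $(y-y^{-1})A_J(y)$ over the $p$-th roots of unity, so only exponents divisible by $p$ survive.
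\item The largest exponent allowed by the genus bound is $2p-1$, which is never divisible by $p$. Hence the extreme term is lost, for every $p$.
\item Replace one copy of $J$ by its $(2,1)$-cable and reverse the other. The resulting link has a connected taut Seifert surface, and its top coefficient is a multiple of the lost term.
\item Every Murasugi sum of this surface with a connected taut surface has vanishing top coefficients. Some of these sums bound hyperbolic knots.
\end{enumerate}

In higher rank, the second step becomes the fact that $\rho$ is not divisible by $p$ in the weight lattice.

\subsection{Plan of the paper}
Section \ref{sec:top} constructs the examples and contains all the topology. Section \ref{sec:inv} lists the facts about ADO invariants that we use. Section \ref{sec:alg} computes the invariants of the cables, and Section \ref{sec:proofs} proves the four theorems.

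\section{Murasugi sums and the examples}\label{sec:top}

We use the following theorem of Gabai \cite{Ga1,Ga2}.

\begin{theorem}\label{thm:gabai}
A Murasugi sum of two connected taut surfaces is taut. It is a fibre surface if and only if both summands are fibre surfaces.
\end{theorem}

We need only boundary connected sums and plumbings. A plumbing is specified by a properly embedded arc in each surface, and it identifies square neighbourhoods of the two arcs so that the arcs cross. Plumbing a Hopf band along an arc that joins two different boundary components lowers the number of boundary components by one.

\subsection{The links $L_n^{\pm}(J)$}
Let $J$ be a knot of genus $g\geq1$ and let $n\geq2$. Take two parallel copies $J_1,J_2$ of $J$ with linking number zero. Replace $J_1$ by its $(n,1)$-cable, that is, by the closure of the $n$-strand braid $b_n=s_1s_2\cdots s_{n-1}$ in a zero-framed neighbourhood of $J_1$. Let $L_n^+(J)$ be the union of this cable and $J_2$. Let $L_n^-(J)$ be the same link with the orientation of $J_2$ reversed.

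The exterior $E$ of these links is cut by two tori $T_0,T_1$ into three pieces:
\begin{equation}\label{eq:pieces}
E=E_J\cup_{T_0}(Y\times S^1)\cup_{T_1}C_n .
\end{equation}
Here $E_J$ is the exterior of $J$, $Y$ is a pair of pants, and the circle fibre of $Y\times S^1$ is the longitude of $J$. The cable space $C_n$ is Seifert fibred over an annulus with one cone point of order $n$. All three pieces are irreducible and have incompressible boundary.

\begin{lemma}\label{lem:genus}
The Seifert class of $L_n^{\pm}(J)$ has Thurston norm $(n\pm1)(2g-1)+(n-1)$. The link $L_n^-(J)$ bounds a connected taut surface $\S_n(J)$ of genus $(n-1)g$.
\end{lemma}
\begin{proof}
The Thurston norm is additive along incompressible tori \cite[\S3]{EN}. On $E_J$ the class is $n\pm1$ times a generator, so it has norm $(n\pm1)(2g-1)$. On each of the other two pieces, the norm is the absolute value of the class on a regular fibre times $|\chi^{\mathrm{orb}}|$ of the base. This gives $0$ on $Y\times S^1$ and $n(1-1/n)=n-1$ on $C_n$.

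To construct $\S_n(J)$, draw $n+1$ parallel copies of $J$ in a row, the last one reversed. Span the first $n-1$ by parallel copies of a genus $g$ Seifert surface $F$ of $J$, and span the last two by the annulus between them. Then add a half-twisted band for each of the $n-1$ crossings of $b_n$. The result is a connected Seifert surface for $L_n^-(J)$ with
$$-\chi=(n-1)(2g-1)+(n-1)=2(n-1)g.$$
This equals the norm. No Seifert surface has a disk component, since $\p E$ is incompressible. Hence $\S_n(J)$ is taut.
\end{proof}

\subsection{The links $M(J)$}
For any knot $J$, let $J',J''$ be the two oppositely oriented boundary components of a zero-framed annulus along $J$. Let $c$ be a small circle around the annulus, and put $M(J)=J'\cup J''\cup c$. The disk bounded by $c$ meets the annulus in one ribbon arc. The oriented smoothing of this intersection is a Seifert surface $R(J)$ for $M(J)$. It is connected with $\chi=-1$, so it is a pair of pants.

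\begin{lemma}\label{lem:M}
The surface $R(J)$ is taut. It is a fibre surface if and only if $J$ is the unknot.
\end{lemma}
\begin{proof}
The circle $c$ has non-zero linking number with each of $J'$ and $J''$. So every Seifert surface of $M(J)$ is connected and has $\chi\leq-1$. If $J$ is trivial, $M(J)$ is a connected sum of two Hopf links. It is then fibred, and its taut surface is the fibre.

Suppose $J$ is non-trivial, and let $T$ bound a tubular neighbourhood of $J$ containing $R(J)$. The torus $T$ is incompressible in the exterior of $M(J)$, because $J$ is knotted and $J'$ is a core of the neighbourhood. Since $T$ misses $R(J)$, the kernel of the total linking number homomorphism contains $\Z^2$. For a fibred link this kernel is free.
\end{proof}

\subsection{Plumbings without essential tori}
In this subsection $J$ is the torus knot $T(2,2g+1)$, $L=L_2^-(J)$ and $\S=\S_2(J)$. The surface $\S$ meets the pieces of \eqref{eq:pieces} as follows. It meets $E_J$ in the fibre $F$. It meets $Y\times S^1$ in two vertical annuli, each joining two different boundary tori. It meets $C_2$ in a pair of pants, which is a fibre of $C_2$ because it minimizes the norm in a fibred class.

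Choose an arc $\gamma\subset\S$ that joins the two components of $L$ and meets every curve isotopic to $\p F$. For example, start with an arc joining the two components and apply a high power of the Dehn twist about a curve that meets both this arc and $\p F$ essentially.

\begin{lemma}\label{lem:atoroidal}
The exterior $E'$ of $L\cup\gamma$ contains no incompressible torus.
\end{lemma}
\begin{proof}
Suppose $T$ is such a torus. The manifold $E'$ is irreducible, and $\S\cap E'$ is $\pi_1$-injective. Isotope $T$ in $E'$ to minimize $|T\cap\S|$. Then each intersection curve is essential in both $T$ and $\S$, and it misses $\gamma$.
\smallskip

\textbf{Step 1: $T$ is incompressible in $E$.} Let $E''$ be $E$ cut along $\S$; it is $\pi_1$-injective in $E$. If $T$ misses $\S$, then it is incompressible in $E''$, hence in $E$. Otherwise $\S$ cuts $T$ into annuli. Suppose a spanning arc of one of them is homotopic in $E''$, rel endpoints, into a copy of $\S$. Then that annulus is parallel to an annulus in $\S$ \cite[\S5]{Wa}. The latter misses $\gamma$, because its boundary does and $\gamma$ starts on $\p\S$. So $|T\cap\S|$ can be reduced inside $E'$, a contradiction. There is thus no such arc, and the normal form theorem for the HNN splitting along $\S$ shows that $\pi_1(T)$ injects into $\pi_1(E)$.
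\smallskip

\textbf{Step 2: $T$ meets $\S$.} The three pieces of \eqref{eq:pieces} are Seifert fibred, and their fibres do not match along $T_0$ or $T_1$. So \eqref{eq:pieces} is the JSJ decomposition. The bases are a disk with two cone points, a pair of pants and an annulus with one cone point, so no piece contains an essential torus. Hence $T$ is isotopic in $E$ to $T_0$, to $T_1$ or to a component of $\p E$. The Seifert class is non-zero on each of these four tori. Therefore $T\cap\S$ contains a curve $z$, and $z$ is freely homotopic into one of the four tori.
\smallskip

\textbf{Step 3: $z$ meets $\gamma$.} Put $z$ in minimal position in $\S$ with respect to $\S\cap(T_0\cup T_1)$. If they intersect, $z$ is a cyclic union of essential arcs in fibres and spanning arcs of the vertical annuli. None of these arcs is homotopic rel endpoints into the boundary of its piece; for an arc in a fibre, this is seen in the infinite cyclic cover. By the normal form theorem, $z$ is then not homotopic into any piece, contrary to Step 2.

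So $z$ can be isotoped into $F$ or into the pair of pants $\S\setminus F$. In the first case, $z$ lies in $E_J$ and is homotopic into the other side of $T_0$. It is therefore homotopic in $E_J$ into $T_0$, and hence parallel to $\p F$. In the second case $z$ is parallel to $\p F$ or to a component of $\p\S$. Every such curve meets $\gamma$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:plumbing}
Let $(\S,\gamma)$ and $(\S',\gamma')$ be two pairs as above, of genus $g$ and $g'$. Their plumbing along $\gamma$ and $\gamma'$ bounds a knot $K$ of genus $g+g'+1$ that is not a satellite.
\end{proposition}
\begin{proof}
The plumbing sphere meets $K$ in the four corners of the square. It cuts $K$ into two tangles whose exteriors are those of Lemma \ref{lem:atoroidal}. Number the corners cyclically. One tangle joins $1$ to $2$ and $3$ to $4$, and the other joins $2$ to $3$ and $4$ to $1$. So $K$ is a knot. Its genus is given by Theorem \ref{thm:gabai}.

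Neither tangle has a local knot, as this would give an incompressible torus in its exterior. Each tangle has a knotted strand, coming from $J_2$, so for the same reason no disk separates its strands. Thus both tangles are prime, the four-punctured sphere $\Omega$ between them is incompressible, and $K$ is a prime knot \cite{Li}.

Suppose $T$ is an essential torus in the exterior of $K$, with $|T\cap\Omega|$ minimal. By Lemma \ref{lem:atoroidal} the intersection is non-empty. Its curves are essential in $T$ and $\Omega$. They are parallel on $T$, so their linking numbers with $K$ have the same parity. Hence either each surrounds one puncture, or each surrounds two. In the first case, an innermost curve bounds a meridian disk of the companion solid torus that meets $K$ once. Then $K$ is composite, a contradiction.

In the second case, let $A$ be an annulus of $T$ in one of the tangles. Its boundary also bounds an annulus $A'\subset\Omega$, and $A\cup A'$ bounds a region $X$ in the tangle exterior. The core of $A'$ bounds a disk in the opposite ball, so $X$ is a knot exterior with $A'$ meridional. If this knot is trivial, then $A$ is parallel to $A'$, contrary to minimality. If it is non-trivial, then $\p X$ is incompressible in the tangle exterior, because $A$ is. This contradicts Lemma \ref{lem:atoroidal}.
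\end{proof}

\section{Unrolled quantum groups and link invariants}\label{sec:inv}

We follow the conventions of \cite{LNV3}. Let $\CC$ be the ribbon category of finite-dimensional weight modules over the unrolled restricted quantum group of $\gg$ at $q$ \cite{GP,Ru}. Write $Q\subset P$ for the root and weight lattices and $\Dep$ for the positive roots. Roots have $(\alpha,\alpha)=2$, and $q^z=e^{2\pi iz/r}$.

\subsection{Functions of the weight}
It is convenient to replace the highest weight $\lambda$ by $a=\lambda-\sigma$. For $\nu\in\hh^*$, let $x^{\nu}$ be the function $a\mapsto q^{2(a,\nu)}$. The monomial $\tt^{\nu}$ of \cite{LNV3} is $q^{2(\lambda,\nu)}$, so
\begin{equation}\label{eq:xt}
x^{\nu}=q^{-2(\sigma,\nu)}\,\tt^{\nu}.
\end{equation}
In particular, a polynomial has the same exponents in $x$ as in $\tt$. Put
$$D=\prod_{\alpha\in\Dep}(x^{\alpha/2}-x^{-\alpha/2}),\qquad D_k(a)=D(ka),$$
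$$S=\frac{D_p}{D}=x^{\sigma}\prod_{\alpha\in\Dep}\bigl(1+x^{-\alpha}+\dots+x^{-(p-1)\alpha}\bigr)=\sum_{\kappa}m_{\kappa}x^{\kappa}.$$
The exponents of $D$ form the Weyl orbit of $\rho$. Since $(\rho,\alpha_i)=1$ for simple roots and $p\geq2$, none of them lies in $pP$.

A function $x^{\nu}$ with $\nu\in pP$ is invariant under translation of $a$ by $Q$. Also, since $q^p=\pm1$,
\begin{equation}\label{eq:signs}
D_p(a+\mu)=\pm D_p(a)\quad(\mu\in P),\qquad D(a+\mu)=\pm D(a)\quad(\mu\in pP).
\end{equation}
Call $a$ \emph{generic} if $D_p(a)\neq0$. This depends only on $a$ modulo $P$.

\subsection{The modules $W_a$}
Let $W_a$ be the restricted Verma module of highest weight $a+\sigma$. Its weights are the $a+\kappa$, with multiplicities $m_{\kappa}$. In the PBW bases, the generators and the braidings act by matrices that are holomorphic in $a$.

For generic $a$, the module $W_a$ is simple and projective \cite{GP,Ru}. Hence a module with all its weights in $a+P$ is a direct sum of modules $W_{a+\mu}$, and it is determined by its character. In particular $W_a^*\cong W_{-a}$, and
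\begin{equation}\label{eq:fusion}
W_b\ot W_{b'}\cong\bigoplus_{\kappa}W_{b+b'+\kappa}^{\oplus m_{\kappa}}\qquad\text{if $b+b'$ is generic.}
\end{equation}
The twist acts on $W_a$ by $\theta_a=q^{(a,a)-(\sigma,\sigma)}$. The pivotal element acts on vectors of weight $\nu$ by $q^{-2(\sigma,\nu)}$.

\subsection{The invariants}
The projective modules carry a modified trace $\mt$. It is linear, cyclic, and unchanged by left and right partial traces \cite{GP,GPV,Ru}. Put $d(a)=\mt(\id_{W_a})$, which is non-zero for generic $a$. Suppose $L$ is the closure of a framed tangle, and the resulting framed link has total writhe $w$. Color every strand by $W_a$, and let $\varphi$ be the Reshetikhin--Turaev operator of the tangle. Then
\begin{equation}\label{eq:def}
d(a)\,\ADOgr(L)(a)=\theta_a^{-w}\,\mt(\varphi).
\end{equation}
For a $(1,1)$-tangle this says that $\theta_a^{-w}\varphi$ is the scalar $\ADOgr(L)(a)$. In particular, $\ADOgr$ is multiplicative under connected sum.

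\begin{theorem}[L\'opez Neumann--van der Veen]\label{thm:LNV}
\leavevmode
\begin{enumerate}
\item $\ADOgr(L)$ is a finite linear combination of monomials $x^{\nu}$ with $\nu\leq N(L)\sigma$.
\item $\ADOgr(L)(-a)=\ADOgr(L)(a)$.
\item If $L$ bounds a Murasugi sum of connected taut surfaces with boundaries $L_1$ and $L_2$, then $\topgr(L)=\topgr(L_1)\topgr(L_2)$.
\item $\topgr(L)\neq0$ if $L$ is fibred, and $\topgr(L)=1$ if $L$ is the positive Hopf link.
\end{enumerate}
\end{theorem}

For (1) see \cite[Theorem 1]{LNV2} and \cite[\S4.3 and \S6.1]{LNV3}. The other parts are Proposition 4.2, Theorem 2, Corollary 1 and \S4.4 of \cite{LNV3}.
\medskip

For a knot $J$ write $A_J=\ADOgr(J)$. Cutting the zero-framed knot $J$ open gives a natural endomorphism $Z_J$ of the identity functor of $\CC$. On a tensor product, $Z_J$ is the operator of the corresponding parallel cable. The module $W_a$ is generated by its one-dimensional highest weight space, so $Z_J$ acts on it by a scalar. By continuity, this scalar is $A_J(a)$ for every $a$, generic or not. The trivial module is a quotient of $W_{-\sigma}$, so $A_J(-\sigma)=1$. With the symmetry (2) we get
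\begin{equation}\label{eq:one}
A_J(\sigma)=1 .
\end{equation}

\section{Algebraic lemmas}\label{sec:alg}

\subsection{Encircling a strand}
The first lemma is the usual Hopf link computation with an endomorphism inserted.

\begin{lemma}\label{lem:hopf}
Let $\varphi$ be an endomorphism of $X\in\CC$, and let $X_{\nu}$ be the weight spaces of $X$. A circle colored by $X$, carrying $\varphi$ and positively encircling a strand colored by $W_a$, acts by the scalar
$$\sum_{\nu}\tr(\varphi|X_{\nu})\,x^{\nu}(a).$$
\end{lemma}
\begin{proof}
Let $v_0\in W_a$ be a highest weight vector and let $u\in X_{\nu}$. The double braiding sends $v_0\ot u$ to $q^{2(a+\sigma,\nu)}v_0\ot u$, plus terms whose first factor has lower weight. The partial trace over $X$ inserts the pivotal factor $q^{-2(\sigma,\nu)}$. Now take the coefficient of $v_0$.
\end{proof}

Cut a Hopf link colored by $W_a$ and $W_b$ at either component. The lemma gives $d(a)S(a)=d(b)S(b)$. We scale $\mt$ so that
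$$d=1/S=D/D_p .$$

\subsection{Two parallel strands}
Let $\Pi:\C[P]\to\C[pP]$ be the linear map that keeps the monomials $x^{\nu}$ with $\nu\in pP$ and deletes the others. It is $\C[pP]$-linear. For a knot $J$ we have $DA_J\in\C[P]$, and we define
$$H_J=\frac{\Pi(DA_J)}{D_p}.$$
This function is invariant under translation by $Q$. The next lemma is the source of all the vanishing in this paper.

\begin{lemma}\label{lem:projection}
If $b'$ and $b+b'$ are generic, then
$$\mt\bigl(Z_J|_{W_b\ot W_{b'}}\bigr)=p^{|\Dep|}\,H_J(b+b'+\sigma).$$
Moreover, $H_J\in\C[pP]$.
\end{lemma}
\begin{proof}
Write $DA_J=\sum f_{\nu}x^{\nu}$ and $e=b+b'+\sigma$. By \eqref{eq:fusion}, the left side is $\sum_{\kappa}m_{\kappa}\,(dA_J)(e+\kappa-\sigma)$. Each $\kappa-\sigma$ lies in $Q$, so the denominator $D_p$ takes the same value in every term. The sum is therefore
$$\frac{1}{D_p(e)}\sum_{\nu}f_{\nu}\,x^{\nu}(e)\sum_{\kappa}m_{\kappa}q^{2(\kappa-\sigma,\nu)} .$$
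The inner sum factors:
$$\sum_{\kappa}m_{\kappa}q^{2(\kappa-\sigma,\nu)}=\prod_{\alpha\in\Dep}\ \sum_{j=0}^{p-1}q^{-2j(\alpha,\nu)} .$$
Each $(\alpha,\nu)$ is an integer and $q^2$ has order $p$. So the product is $p^{|\Dep|}$ if $p$ divides every $(\alpha,\nu)$, that is, if $\nu\in pP$. Otherwise it is zero. This proves the formula.

Now fix $b'$. Taking the partial trace over $W_b$ shows that the left side is holomorphic in $b$ on all of $\hh^*$. So $H_J$ is a quotient of two elements of $\C[pP]$ and has no poles. Hence it lies in $\C[pP]$.
\end{proof}

\subsection{Torus braids}
Fix $n\geq2$. Let $a$ vary in the connected dense open set where $a,2a,\dots,(n+1)a$ are all generic. Then
$$W_a^{\ot n}\cong\bigoplus_{\mu}W_{na+\mu}\ot U_{\mu},$$
where $\dim U_{\mu}$ is the coefficient of $x^{\mu}$ in $S^{n-1}$. In particular $\mu\in P$ and $\mu\leq(n-1)\sigma$. Let $B_{\mu}$ be the action of $\theta_a^{-(n-1)}b_n$ on $U_{\mu}$.

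\begin{lemma}\label{lem:braid}
There are constants $e_{\mu}\neq0$ and $c_{\mu,k}$, independent of $a$, such that
$$B_{\mu}^n=e_{\mu}x^{n\mu}\,\id\qquad\text{and}\qquad\tr(B_{\mu}^k)=c_{\mu,k}\,x^{k\mu}\quad(k\in\Z).$$
\end{lemma}
\begin{proof}
The braid $b_n^n$ is the full twist, and it acts on $U_{\mu}$ by $\theta_{na+\mu}\theta_a^{-n}$. So $B_{\mu}^n$ is the scalar
$$\theta_{na+\mu}\,\theta_a^{-n^2}=q^{(\mu,\mu)+(n^2-1)(\sigma,\sigma)}\,x^{n\mu}.$$
This defines $e_{\mu}$. The eigenvalues of $x^{-\mu}B_{\mu}$ are $n$-th roots of $e_{\mu}$, so $x^{-k\mu}\tr(B_{\mu}^k)$ takes finitely many values. It is also continuous in $a$. Indeed, $U_{\mu}$ is the space of highest weight vectors of weight $na+\mu+\sigma$, which is the kernel of a holomorphic family of matrices of constant rank. Hence this function is constant.
\end{proof}

Put $\tau_n=\sum_{\mu}c_{\mu,1}x^{\mu}$. All its exponents are $\leq(n-1)\sigma$.

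\begin{proposition}\label{prop:formula}
For every $J$ and $n\geq2$,
$$\ADOgr(L_n^{\pm}(J))(a)=p^{|\Dep|}\,S(a)\,\tau_n(a)\,H_J\bigl((n\pm1)a+n\sigma\bigr).$$
\end{proposition}
\begin{proof}
The link is the closure of a tangle with operator $Z_J\circ(b_n\ot\id)$ on $W_a^{\ot n}\ot W_{\pm a}$. Its total writhe is $n-1$, because $J$ is zero-framed. By \eqref{eq:def} and Lemma \ref{lem:projection},
\begin{align*}
d(a)\,\ADOgr(L_n^{\pm}(J))(a)&=\sum_{\mu}\tr(B_{\mu})\;\mt\bigl(Z_J|_{W_{na+\mu}\ot W_{\pm a}}\bigr)\\
&=p^{|\Dep|}\sum_{\mu}\tr(B_{\mu})\,H_J\bigl((n\pm1)a+\mu+\sigma\bigr).
\end{align*}
Every $\mu+\sigma$ is congruent to $n\sigma$ modulo $Q$. So the last factor does not depend on $\mu$, and the formula follows.
\end{proof}

\begin{corollary}\label{cor:defect}
Let $J$ have genus one and let $L=L_n^-(J)$. For every exponent $\nu$ of $\ADOgr(L)$ there is $\beta\in Q$ with
$$\beta\geq0,\qquad\beta+\rho\in pP,\qquad\nu\leq N(L)\sigma-(n-1)\beta .$$
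In particular $\topgr(L)=0$.
\end{corollary}
\begin{proof}
Put $w=n-1$, so that $N(L)=2w+1$ by Lemma \ref{lem:genus}. By the genus bound for $J$, the exponents of $DA_J$ have the form $\rho+2\sigma-\beta$ with $\beta\geq0$. Since $\rho+2\sigma=2p\rho-\rho$, such an exponent survives $\Pi$ exactly when $\beta+\rho\in pP$.

Expand $1/D_p$ as $x^{-p\rho}$ times a power series in the $x^{-\alpha_i}$. This shows that every exponent of $H_J$ is $\leq\sigma-\beta$ for one of the surviving $\beta$. By Proposition \ref{prop:formula}, every exponent of $\ADOgr(L)$ is then $\leq\sigma+w\sigma+w(\sigma-\beta)$ for such a $\beta$. Finally $\beta\neq0$, because $\rho\notin pP$.
\end{proof}

For certain torus knots, nothing at all survives the projection.

\begin{lemma}\label{lem:torus}
Let $J$ be the torus knot $T(n,n-1)$. If $p$ divides $n$, then $H_J=0$ for every $\gg$.
\end{lemma}
\begin{proof}
Let $k$ be coprime to $n$, and let $K_k$ be the closure of $b_n^k$ in $S^3$. By \eqref{eq:def},
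$$d(a)A_{K_k}(a)=\sum_{\mu}c_{\mu,k}\,x^{k\mu}(a)\,d(na+\mu).$$
Multiply by $D_{np}$, use \eqref{eq:signs}, and put $G=D_{np}/D_p\in\C[pP]$. We obtain
$$G\,D\,A_{K_k}=\sum_{\mu}\pm c_{\mu,k}\,x^{k\mu}\,D(na+\mu).$$
As a function of $a$, the factor $D(na+\mu)$ has exponents in $nP\subset pP$. Also $k$ is coprime to $p$, so $k\mu\in pP$ if and only if $\mu\in pP$. Applying $\Pi$ and using \eqref{eq:signs} again,
$$G\;\Pi(DA_{K_k})=D_n\sum_{\mu\in pP}\pm c_{\mu,k}\,x^{k\mu}.$$
For $k=-1$ the knot is trivial, and the left side is $G\,\Pi(D)=0$. Hence $c_{\mu,-1}=0$ for all $\mu\in pP$. By Lemma \ref{lem:braid}, $c_{\mu,n-1}=e_{\mu}c_{\mu,-1}$. So the right side also vanishes for $k=n-1$, and $\Pi(DA_J)=0$.
\end{proof}

\section{Proof of main theorems}\label{sec:proofs}

In this section $J_0$ denotes the trefoil $T(3,2)=T(2,3)$.

\subsection{Proof of Theorem \ref{thm:knots}}
Apply Proposition \ref{prop:plumbing} with $g=1$ and $g'=h-2$. We get a knot $K$ of genus $h$ that is not a satellite. It bounds a plumbing of connected taut surfaces, one of which is $\S_2(J_0)$. By Corollary \ref{cor:defect} and Theorem \ref{thm:LNV}(3), $\topgr(K)=0$ for all $\gg$ and $r$. By Theorem \ref{thm:LNV}(4), $K$ is not fibred, so it is not a torus knot. Hence $K$ is hyperbolic \cite{Th}.

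For the genus two example, plumb a Hopf band to $\S_2(J_0)$ along an arc joining its two boundary components. The result is a taut surface of genus two with connected boundary, and the same argument shows that its top coefficients vanish. \qed

\subsection{Proof of Theorem \ref{thm:links}}
Write $\nu_i$ for the coefficient of the simple root $\alpha_i$ in a weight $\nu$. If $\nu\in P$, then $\nu_i$ is an integer multiple of $1/[P:Q]$. There are finitely many $\gg$ of rank at most $m$. Choose an integer $C$ such that $[P:Q]\leq C$ and $\rho_i\leq C$ for all of them and all $i$. Put
$$p_0=\max(3,m,2C^2),\qquad \ell=p_0!\,,\qquad w=4mC^2,$$
and let $L$ be a connected sum
$$L=L'\,\#\,L'',\qquad L'=L^-_{w+1}(J_0),\qquad L''=L_2^-\bigl(T(\ell,\ell-1)\bigr).$$
This link has three components. By Lemma \ref{lem:genus} and Theorem \ref{thm:gabai} it bounds a connected taut surface, and $N(L)=N(L')+N(L'')$. We also have
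$$\ADOgr(L)=\ADOgr(L')\,\ADOgr(L'').$$
Part (3) follows from Corollary \ref{cor:defect} for $L'$ and the genus bound for $L''$.

If $p\leq p_0$, then $p$ divides $\ell$. By Lemma \ref{lem:torus} and Proposition \ref{prop:formula}, $\ADOgr(L'')=0$ for every $\gg$. Since $p\leq r$, this proves (1). It also proves (2) when $p\leq p_0$.

Now let $\gg$ have rank at most $m$ and let $p>p_0$. Let $\beta$ be as in Corollary \ref{cor:defect}. For each $i$, the number $\beta_i+\rho_i$ is positive and is an integer multiple of $p/[P:Q]$. Hence
$$\beta_i\geq\frac{p}{C}-C\geq\frac{p}{2C},\qquad\text{so}\qquad w\beta_i\geq 2mCp\geq 2m\,\sigma_i .$$
Since $2\sigma\in Q$, this says that $w\beta\geq2m\sigma$. So every exponent of $\ADOgr(L')$ is $\leq(N(L')-2m)\sigma$. Together with the genus bound for $L''$, this shows that every exponent of $\ADOgr(L)$ is $\leq(N(L)-2m)\sigma$, which is (2). \qed

\subsection{Proof of Theorem \ref{thm:fibred}}
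We first compute the top coefficient of $M(J)$. Give each component the zero framing. The total writhe is then zero, since the two linking numbers with $c$ cancel. Cut the link open at $c$, and put $X=W_a\ot W_a^*$. By Lemma \ref{lem:hopf},
$$\ADOgr(M(J))(a)=\sum_{\nu}\tr(Z_J|X_{\nu})\,x^{\nu}(a).$$

We claim that these traces do not depend on $a$. By naturality, $Z_J$ preserves any composition series of $X$. A composition factor of highest weight $\lambda$ is a quotient of $W_{\lambda-\sigma}$, so $Z_J$ acts on it by $A_J(\lambda-\sigma)$. Simple weight modules are determined by their highest weights, so the composition factors of $X$ are determined by its character. That character is $S^2$ for every $a$, which proves the claim.

The highest weight of $X$ is $2\sigma$, with multiplicity one. So the coefficient of $x^{2\sigma}$ is $A_J(\sigma)$, which equals $1$ by \eqref{eq:one}. We have $N(M(J))=2$, and \eqref{eq:xt} gives
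$$\topgr(M(J))=q^{-4(\sigma,\sigma)}=q^{-(p-1)^2(2\rho,2\rho)}=q^{-(2\rho,2\rho)}.$$
The last equality holds because $(2\rho,2\rho)$ is even and $q^{2p}=1$. The answer does not depend on $J$.

Plumb two positive Hopf bands to $R(J)$ so that the boundary becomes a knot $K(J)$. By Lemma \ref{lem:M} and Theorem \ref{thm:gabai}, $K(J)$ has genus two. A minimal genus surface of a fibred knot is a fibre, so the same two results show that $K(J)$ is fibred exactly when $J$ is trivial. By Theorem \ref{thm:LNV}(3) and (4), $\topgr(K(J))=q^{-(2\rho,2\rho)}$. Take $K=K(J)$ with $J$ non-trivial, and $K_0=K(J)$ with $J$ trivial. \qed

\subsection{Proof of Theorem \ref{thm:sl3}}
Let $L^{\pm}=L_2^{\pm}(J_0)$. By Lemma \ref{lem:genus}, the Seifert classes of $L^-$ and $L^+$ have norm $2$ and $4$, and $g(L^-)=1$. A connected genus $g$ surface with two boundary components has $-\chi=2g$, so $g(L^+)\geq2$. By Proposition \ref{prop:formula}, it remains to show that $H=H_{J_0}$ is constant for $\sl_2$ and $\sl_3$.

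By Lemma \ref{lem:projection}, each exponent of $H$ has the form $p\eta$ with $\eta\in P$. The proof of Corollary \ref{cor:defect} shows that $p\eta\leq\sigma$. The functions $DA_{J_0}$ and $D_p$ change by the same sign under $a\mapsto-a$, so $H$ is even and also $-p\eta\leq\sigma$. Therefore
$$|\eta_i|<\rho_i\quad\text{for all }i,\qquad p\eta\in\sigma+Q .$$
For $\sl_2$ we have $\rho_1=\frac12$ and $\eta_1\in\frac12\Z$, so $\eta=0$. For $\sl_3$ we have $\rho=\alpha_1+\alpha_2$ and $[P:Q]=3$, so $p\eta\in Q$. If $3$ does not divide $p$, then $\eta\in Q$ and $|\eta_i|<1$, so again $\eta=0$. If $3$ divides $p$, then $H=0$ by Lemma \ref{lem:torus} with $n=3$. \qed

\subsection{What remains open}
For knots, Theorem \ref{thm:knots} shows that the extreme monomial allowed by the genus bound can be missing for every $\gg$ and $r$. It does not show that the degree drops by a whole unit of genus. We prove such a drop for every $r$ only for links, and only with the rank bounded. So it is still possible that the genus of every knot is obtained by rounding up the bound for some large $\gg$ and $r$. Likewise, the non-fibred knots of Theorem \ref{thm:fibred} are satellites, and we do not know whether the top coefficients recognize fibredness among hyperbolic knots.

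\end{document}
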